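# On the optimal impurity in an Ising-XXZ diamond chain: exact limits on the thermal entanglement, on the quantum coherence and on the quantum teleportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The impurity plaquette of an Ising-XXZ diamond chain is optimized at fixed temperature and fixed exchange within its dimer. For Ising couplings and any anisotropy, the largest concurrence, $l_1$-norm of coherence and teleportation fidelity are obtained exactly. Each is reached by coupling the two dimer spins with opposite signs to a single nodal spin. Such an impurity gives entanglement and nonclassical teleportation at any prescribed temperature, which no symmetric impurity can do. For anisotropy $|\tilde\Delta|\le1$, we prove that it maximizes the concurrence among all couplings and local fields, of any strength and direction. For these interactions, this establishes at every temperature the form of the optimal local fields that Kuwahara and Hatano obtained by perturbation theory and numerics. The condition $|\tilde\Delta|\le1$ cannot be removed. For an arbitrary exchange we derive a nonperturbative bound that becomes sharp at high temperature.

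## I. Introduction

Exchange-coupled spins can be entangled in thermal equilibrium, which makes spin chains natural sources of quantum correlations [1,2]. The Ising-XXZ diamond chain is a convenient setting for this question because the state of its Heisenberg dimers is known exactly. Its thermal entanglement was calculated in Ref. [3], and its use as a teleportation channel was examined in Ref. [4].

Impurities offer local control of these resources. Carvalho *et al.* [5] considered a dimer placed between two impurities. Freitas, Filgueiras and Rojas [6] modified a whole plaquette and found that its concurrence, coherence and teleportation fidelity can exceed those of the host. Silva and Rojas [7] extended this finding to a distorted plaquette, and Arian Zad and Rojas [8] treated a magnetic impurity in a related chain. These works exhibit an enhancement for selected parameters. They leave open how large it can be and which impurity is best.

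A closely related problem concerns an isolated pair of spins. There, a nonuniform field raises the threshold temperatures for entanglement [9,10] and teleportation [11]. Kuwahara and Hatano [12] maximized the thermal negativity over all six components of the two local fields. They concluded that equal and opposite fields along the axis of weakest exchange are optimal, that these fields may vanish at low temperature, and that the optimum decays as $1/(T\ln T)$. Their analysis is perturbative in the limits of temperature and numerical in between. We know of no proof of global optimality at a general temperature.

In this work we solve the optimization problem for the impurities of Refs. [6,7], and for all other impurities with Ising couplings. Our main result goes further: for $|\tilde\Delta|\le1$, which includes the Heisenberg and XX dimers, no couplings or fields in any direction give a larger concurrence, at any temperature. The candidate for the optimum comes from Ref. [12]. What we add is the proof that it is the global maximum, and its exact realization by a thermally fluctuating nodal spin in an arbitrary host.

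The article is arranged as follows. Section II defines the model, and Sec. III gives the state of the impurity dimer. Section IV derives the optimal concurrence and coherence and discusses the threshold temperature. Section V describes two teleportation schemes, whose fidelities are optimized in Sec. VI. Section VII contains our conclusions.

## II. The model

The chain is a ring of $N$ plaquettes with Hamiltonian $\mathcal H=\sum_i\mathcal H_i$. Plaquette $i$ contains two Heisenberg spins $1/2$ between the nodal Ising spins $\mu_i,\mu_{i+1}=\pm\frac12$. For the host plaquettes $i=2,\dots,N$,

$$
\mathcal H_i=J(\mathbf S_{a,i},\mathbf S_{b,i})_\Delta+\left[J_1(\mu_i+\mu_{i+1})-h\right](S^z_{a,i}+S^z_{b,i})-\frac h2(\mu_i+\mu_{i+1}),
$$

where $(\mathbf S_a,\mathbf S_b)_\Delta=S_a^xS_b^x+S_a^yS_b^y+\Delta S_a^zS_b^z$. The impurity occupies the first plaquette:

$$
\mathcal H_1=\tilde J(\mathbf S_a,\mathbf S_b)_{\tilde\Delta}-\mathbf B_a(\mu_1,\mu_2)\cdot\mathbf S_a-\mathbf B_b(\mu_1,\mu_2)\cdot\mathbf S_b-\frac h2(\mu_1+\mu_2).\tag{1}
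$$

The vectors $\mathbf B_a$ and $\mathbf B_b$ are arbitrary functions of the two nodal spins. Their 24 parameters include the nodal couplings, the applied field and the $g$-tensors of the dimer. We take $\tilde J>0$, since rotating one spin by $\pi$ about $z$ reverses the signs of both $\tilde J$ and $\tilde\Delta$. The exchange parameters are held fixed, because otherwise $\tilde J\to\infty$ would trivially give a perfect singlet.

We distinguish three nested classes of impurities.

- A *general* impurity is any impurity of the form (1).
- A *longitudinal* impurity has $\mathbf B_a$ and $\mathbf B_b$ along $z$. This class contains all Ising couplings, including those of Ref. [7].
- A *symmetric* impurity is longitudinal with $\mathbf B_a=\mathbf B_b$, as in Ref. [6].

The optimum will be reached by a particular longitudinal impurity, which we call *antisymmetric*:

$$
\mathcal H_1=\tilde J(\mathbf S_a,\mathbf S_b)_{\tilde\Delta}+J_2(S_a^z-S_b^z)\mu_1-\tilde h(S_a^z+S_b^z)-\frac h2(\mu_1+\mu_2).\tag{2}
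$$

Here $\tilde h$ is the uniform field on the dimer, equal to $h$ unless it is compensated locally. Throughout, $\beta=1/k_BT$ with $0<T<\infty$, and

$$
d=\frac{\beta\tilde J}{2},\qquad m=d\tilde\Delta,\qquad \operatorname{shc}r=\frac{\sinh r}{r}.
$$

## III. The partition function and the state of the impurity

### A. Conditional two-qubit operator

The nodal spins commute with $\mathcal H$. When they are fixed, the impurity dimer is in the state

$$
\varrho(\mu_1,\mu_2)=\frac{e^K}{\mathcal Z},\qquad \mathcal Z=\operatorname{tr}e^K,\tag{3}
$$

with

$$
K=-\beta\left[\tilde J(\mathbf S_a,\mathbf S_b)_{\tilde\Delta}-\tfrac14\tilde J\tilde\Delta-\mathbf B_a\cdot\mathbf S_a-\mathbf B_b\cdot\mathbf S_b\right].
$$

For a longitudinal impurity, put $u=\beta(B_a^z+B_b^z)/2$, $b=\beta(B_a^z-B_b^z)/2$ and $r=\sqrt{d^2+b^2}$. In the basis $\{|00\rangle,|01\rangle,|10\rangle,|11\rangle\}$,

$$
\varrho=\frac1{\mathcal Z}\begin{bmatrix}
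e^u&0&0&0\\
0&e^m(\cosh r+b\operatorname{shc}r)&-de^m\operatorname{shc}r&0\\
0&-de^m\operatorname{shc}r&e^m(\cosh r-b\operatorname{shc}r)&0\\
0&0&0&e^{-u}\end{bmatrix},\tag{4}
$$

where $\mathcal Z=2e^m\cosh r+2\cosh u$.

### B. The reduced density operator

Following the transfer-matrix treatment of Refs. [3,6], let $W$ and $\tilde W$ be the $2\times2$ matrices with entries $\operatorname{tr}_{ab}e^{-\beta\mathcal H_i}$ for a host plaquette and for the impurity. The partition function is $Z_N=\operatorname{tr}(\tilde WW^{N-1})$, and the reduced state of the impurity dimer is

$$
\tilde\rho=\sum_{\mu_1,\mu_2}P(\mu_1,\mu_2)\,\varrho(\mu_1,\mu_2),\qquad
P(\mu_1,\mu_2)=\frac{\tilde W_{\mu_1\mu_2}(W^{N-1})_{\mu_2\mu_1}}{Z_N}.\tag{5}
$$

The weights $P$ are positive and sum to one, also for $N\to\infty$. We use no other property of the host. Our results therefore remain valid with disorder or further impurities.

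For the antisymmetric impurity, $b=-\beta J_2\mu_1$ fluctuates in sign, but

$$
u=\beta\tilde h,\qquad r=\frac\beta2\sqrt{\tilde J^2+J_2^2}\tag{6}
$$

are the same in all nodal configurations. Hence $\tilde\rho_{1,1}$, $\tilde\rho_{4,4}$, $\tilde\rho_{2,3}$ and $\tilde\rho_{2,2}+\tilde\rho_{3,3}$ are given exactly by Eq. (4), whatever the host.

## IV. The optimal thermal entanglement and quantum coherence of the impurity dimer

We measure entanglement by the concurrence $\mathcal C$, which is convex in the state [13]. With the Bell states $|\Phi^\pm\rangle=(|00\rangle\pm|11\rangle)/\sqrt2$ and $|\Psi^\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$, introduce the magic basis

$$
|\Psi^-\rangle,\quad|\Phi^+\rangle,\quad i|\Phi^-\rangle,\quad i|\Psi^+\rangle .
$$

In this basis the spin flip of an operator is complex conjugation, denoted by a bar. Wootters' formula [13] then reads

$$
\mathcal C(\varrho)=\max\{0,g/\mathcal Z\},\qquad g=s_1-s_2-s_3-s_4,\tag{7}
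$$

where $s_1\ge\dots\ge s_4$ are the singular values of $e^{K/2}e^{\bar K/2}$.

### A. Concurrence of longitudinal impurities

A state with the zero pattern of Eq. (4) has $\mathcal C=2\max\{0,|\rho_{2,3}|-\sqrt{\rho_{1,1}\rho_{4,4}}\}$. Thus $\mathcal C(\varrho)=\max\{0,c(r,u)\}$, where

$$
c(r,u)=\frac{de^m\operatorname{shc}r-1}{e^m\cosh r+\cosh u}.\tag{8}
$$

Write $c(r)=c(r,0)$. This function is positive for large $r$ and tends to zero, so

$$
\mathcal C_*=\max_{r\ge d}\ \frac{de^m\operatorname{shc}r-1}{e^m\cosh r+1}\tag{9}
$$

exists and is positive at every temperature. To locate the maximum, we use the Langevin function $\mathcal L(r)=\coth r-1/r$, which is increasing, and

$$
\Lambda(r)=\frac{\mathcal L(r)}r=\sum_{j\ge1}\frac2{r^2+j^2\pi^2},
$$

which is strictly decreasing for $r>0$. Since $(\operatorname{shc}r)'=\Lambda(r)\sinh r$,

$$
c'(r)=\frac{e^m\sinh r}{e^m\cosh r+1}\,\left[d\Lambda(r)-c(r)\right].
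$$

At any zero of the bracket, its derivative equals $d\Lambda'(r)<0$. There is therefore at most one zero, and the maximizer $r_*$ is unique. If $\mathcal L(d)\le c(d)$, then $r_*=d$. Otherwise $r_*$ is the only root $r>d$ of $d\Lambda(r)=c(r)$. These are the two regimes described in Ref. [12].

Every state (4) has concurrence at most $\mathcal C_*$. By convexity and Eq. (5), every longitudinal impurity obeys

$$
\mathcal C(\tilde\rho)\le\mathcal C_* .\tag{10}
$$

By Eq. (6), equality holds for the antisymmetric impurity with

$$
\tilde h=0,\qquad J_2=2k_BT\sqrt{r_*^2-d^2}.\tag{11}
$$

If the applied field is not compensated, the same $J_2$ gives $\mathcal C=c(r_*,\beta h)\ge\mathcal C_*/\cosh\beta h$.

The impurities of Refs. [6,7] have $b=0$ whenever $\mu_1=\mu_2$, and these configurations have positive weight. Consequently, when $r_*>d$, they fall strictly below $\mathcal C_*$ for every choice of their Ising couplings.

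### B. Concurrence of general impurities

We now prove our main result.

*If $|\tilde\Delta|\le1$, the bound (10) holds for every general impurity, at every temperature. The antisymmetric impurity (11) is therefore globally optimal.*

By Eq. (5), it suffices to prove $g\le\mathcal C_*\mathcal Z$ for arbitrary vectors $\mathbf B_a,\mathbf B_b$. We assume $|\tilde\Delta|<1$, and the endpoints follow by continuity.

Exchange terms are even under the spin flip and field terms are odd. In the magic basis, therefore,

$$
K=V+iA,\qquad V=\operatorname{diag}(\lambda,0,0,-\nu),\qquad \lambda=d+m>0,\quad\nu=d-m>0,
$$

where $A$ is real and antisymmetric. Its six entries correspond to the six field components. The eigenvalues $k_1\ge\dots\ge k_4$ of $K$ satisfy

$$
\sum_jk_j=2m,\qquad r_1\equiv k_1-m\ge d,\qquad r_4\equiv m-k_4\ge d,\tag{12}
$$

because $\lambda$ and $-\nu$ are diagonal entries of $K$. We shall bound $g$ in terms of this spectrum. We then compare it with the spectra $(m+r,0,0,m-r)$ produced by opposite longitudinal fields.

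**Step 1: a trace bound.** Let $M(t)=e^{tK/2}e^{t\bar K/2}$. Let $v_j$ be the eigenvalues of $V$, and $\chi_j$ its real orthonormal eigenvectors. Since $\bar K=K^T$,

$$
M'(t)=e^{tK/2}Ve^{t\bar K/2}=\sum_jv_j\,(e^{tK/2}\chi_j)(e^{tK/2}\chi_j)^T .
$$

The trace norm thus obeys $\|M'(t)\|_1\le\operatorname{tr}(|V|e^{tK})$. Mirsky's inequality [14] states that $\sum_j|s_j(X)-s_j(Y)|\le\|X-Y\|_1$ for ordered singular values. Applied to $M(1)$ and the identity $M(0)$, it gives

$$
g+2\le\sum_j|s_j-1|\le\int_0^1\operatorname{tr}\left(|V|e^{tK}\right)\mathrm dt.\tag{13}
$$

This step holds for any real symmetric $V$.

**Step 2: reduction to the spectrum.** The $(1,1)$ and $(4,4)$ cofactors of $z-K$ are

$$
(z+\nu)(z^2-A_{23}^2)-z(A_{24}^2+A_{34}^2),\qquad (z-\lambda)(z^2-A_{23}^2)-z(A_{12}^2+A_{13}^2).
$$

Adding them with weights $\lambda$ and $\nu$ yields

$$
\operatorname{tr}\left[|V|(z-K)^{-1}\right]=\sum_j\frac{\omega_j}{z-k_j}=\frac{2d\,z(z^2-\zeta^2)}{\prod_j(z-k_j)}.\tag{14}
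$$

Here $\omega_j\ge0$ is the expectation of $|V|$ in the $j$th eigenvector of $K$, and $\zeta\ge0$ is defined by

$$
\zeta^2=A_{23}^2+\frac{\lambda(A_{24}^2+A_{34}^2)+\nu(A_{12}^2+A_{13}^2)}{2d}.
$$

Because the weights are nonnegative, the zeros of $\sum_j\omega_j\prod_{l\ne j}(z-k_l)$ interlace the $k_j$:

$$
k_1\ge\zeta\ge k_2\ge0\ge k_3\ge-\zeta\ge k_4.\tag{15}
$$

We also need a bound on $\omega_1$. Let $x$ be the unit eigenvector belonging to $k_1$. Antisymmetry gives $x^TAx=0$, so $x^T(k_1-V)x=0$, that is,

$$
(k_1-\lambda)x_1^2+k_1(x_2^2+x_3^2)+(k_1+\nu)x_4^2=0 .
$$

Put $\delta=(k_1-\lambda)|x_1|^2-(k_1+\nu)|x_4|^2$. The triangle inequality gives $|\delta|\le k_1(|x_2|^2+|x_3|^2)$. Since $\omega_1=\lambda|x_1|^2+\nu|x_4|^2$ and $|m|\le d$,

$$
r_1\omega_1-dk_1=m\delta-dk_1\left(|x_2|^2+|x_3|^2\right)\le0.\tag{16}
$$

Now introduce the divided differences of the exponential,

$$
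E[a_1,\dots,a_n]=\frac1{2\pi i}\oint\frac{e^z\,\mathrm dz}{\prod_j(z-a_j)},
$$

where the contour encloses all nodes. By the Hermite–Genocchi formula [15], they are positive and increasing in each node. They also satisfy $E[a,\dots]-E[a',\dots]=(a-a')E[a,a',\dots]$. For $k=(k_1,\dots,k_4)$ and $\gamma>0$, define

$$
I(k;\zeta)=\frac1{2\pi i}\oint\frac{(z^2-\zeta^2)e^z\,\mathrm dz}{\prod_j(z-k_j)},\qquad G_\gamma(k;\zeta)=I(k;\zeta)-\frac\gamma2\sum_je^{k_j}.
$$

Multiply Eq. (14) by $(e^z-1)/z$ and integrate around the contour. The term without $e^z$ vanishes, since it decays as $z^{-2}$. The right side of Eq. (13) therefore equals $2d\,I(k;\zeta)$, and

$$
g-\gamma d\,\mathcal Z\le-2+2d\,G_\gamma(k;\zeta).\tag{17}
$$

For $k=(m+r,0,0,m-r)$ and $\zeta=0$, the function $G_\gamma$ reduces to

$$
\varphi_{m,\gamma}(r)=e^m\operatorname{shc}r-\gamma(e^m\cosh r+1),\qquad
\frac{\mathrm d\varphi_{m,\gamma}}{\mathrm dr}=e^m\sinh r\,[\Lambda(r)-\gamma].\tag{18}
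$$

In the next two steps we show that, for every $\gamma>0$,

$$
G_\gamma(k;\zeta)\le\max_{r\ge d}\varphi_{m,\gamma}(r).\tag{19}
$$

This proves the main result. Indeed, with $\gamma=\mathcal C_*/d$, Eqs. (17) and (19) give

$$
g-\mathcal C_*\mathcal Z\le\max_{r\ge d}\,2(e^m\cosh r+1)\,[c(r)-\mathcal C_*]=0 .
$$

The proof of Eq. (19) depends on the sign of $\epsilon=k_2+k_3$.

**Step 3: the case $\epsilon\le0$.** We state this step for arbitrary numbers, since it is needed again in Step 4.

*Let $k_1\ge k_2\ge0\ge k_3\ge k_4$, $\zeta\ge|k_3|$ and $-k_1\le\epsilon\le0$, where $\epsilon=k_2+k_3$. Put $m=\frac12\sum_jk_j$, $r_1=k_1-m$ and $r_4=m-k_4$. Then, for every $\gamma>0$,*

$$
G_\gamma(k;\zeta)\le\max\{\varphi_{m,\gamma}(r_1),\varphi_{m,\gamma}(r_4)\}.\tag{20}
$$

To see this, note that $I$ decreases with $\zeta^2$. Replacing $\zeta^2$ by $k_3^2$ gives

$$
I\le E[k_1,k_4]+\epsilon E[k_1,k_2,k_4]\le E[k_1,k_4]+\epsilon E[k_1,0,k_4].
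$$

On the other hand,

$$
e^m\operatorname{shc}r_1=E[k_1,k_4+\epsilon]=E[k_1,k_4]+\epsilon E[k_1,k_4,k_4+\epsilon]\ge E[k_1,k_4]+\epsilon E[k_1,k_4,k_4].
$$

Put $y=|k_4|/2$ and $\alpha=\frac12|\epsilon|(1-e^{k_4})$. Subtracting the two estimates, and using $E[0,0,-2y,-2y]=\frac12e^{-y}\Lambda(y)\operatorname{shc}y$, we obtain

$$
e^m\operatorname{shc}r_1-I\ge|\epsilon k_4|\,E[k_1,0,k_4,k_4]\ge|\epsilon k_4|\,E[0,0,k_4,k_4]=\alpha\Lambda(y).
$$

Next, $k_2\ge0\ge k_3$ implies $e^{k_2}+e^{k_3}\ge1+e^\epsilon$, so

$$
2(e^m\cosh r_1+1)-\sum_je^{k_j}\le(1-e^\epsilon)(1-e^{k_4})\le2\alpha .
$$

Together these give

$$
G_\gamma\le\varphi_{m,\gamma}(r_1)+\alpha[\gamma-\Lambda(y)].\tag{21}
$$

This proves Eq. (20) if $\gamma\le\Lambda(y)$.

Suppose instead that $\gamma>\Lambda(y)$. We have $r_1-r_4=|\epsilon|$ and $m+r_4=k_1+\epsilon\ge0$. Every $r\in[r_4,r_1]$ thus satisfies $m+r\ge0$ and $m-r\le k_4$. It follows that $r\ge y$ and $e^m\sinh r\ge\frac12(1-e^{k_4})$. By Eq. (18),

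$$
\varphi_{m,\gamma}(r_4)-\varphi_{m,\gamma}(r_1)=\int_{r_4}^{r_1}e^m\sinh r\,[\gamma-\Lambda(r)]\,\mathrm dr\ge\alpha[\gamma-\Lambda(y)].
$$

With Eq. (21), this completes the proof of Eq. (20).

When $\epsilon\le0$, the spectrum of $K$ meets these hypotheses, by Eq. (15) and $k_1+\epsilon=m+r_4\ge\lambda>0$. Since $r_1,r_4\ge d$, Eq. (19) follows.

**Step 4: the case $\epsilon>0$.** Here we replace the largest eigenvalue by zero, which produces a spectrum covered by Step 3. The comparison with two nodes, one of them at the upper end, is in the spirit of Bennett's moment bound [16].

Let $\tau=k_2+k_3+k_4=m-r_1\le-\nu<0$ and $\Pi=\prod_{j=2}^4(\tau-k_j)$. For any $\xi$, the polynomial

$$
q_\xi(z)=(z^2-\xi^2)(z-\tau)-\prod_{j=2}^4(z-k_j)
$$

has degree at most one, and $q_\xi(\tau)=-\Pi$. Hence, for any $a$,

$$
(a-\tau)q_\xi(z)=q_\xi(a)(z-\tau)+\Pi\,(z-a).
$$

Multiplying by $e^z/[(z-a)(z-\tau)\prod_{j=2}^4(z-k_j)]$ and integrating gives

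$$
(a-\tau)\left\{I(a,k_2,k_3,k_4;\xi)-E[a,\tau]\right\}=q_\xi(a)E[a,k_2,k_3,k_4]+\Pi\,E[\tau,k_2,k_3,k_4].\tag{22}
$$

We use this identity twice. First take $(a,\xi)=(k_1,\zeta)$. Equation (14) gives $2dk_1(k_1^2-\zeta^2)=\omega_1\prod_{j\ge2}(k_1-k_j)$. By Eq. (16),

$$
q_\zeta(k_1)=\left(\frac{r_1\omega_1}{dk_1}-1\right)\prod_{j=2}^4(k_1-k_j)\le0 .
$$

Then take $(a,\xi)=(0,\zeta')$ with $\zeta'=\sqrt{k_2k_3k_4/|\tau|}$, for which $q_{\zeta'}(0)=0$. The last term of Eq. (22) is the same in both cases. Therefore

$$
I(k;\zeta)-E[k_1,\tau]\le\kappa\left\{I(k';\zeta')-E[0,\tau]\right\},
$$

where $k'=(k_2,0,k_3,k_4)$, $y_0=|\tau|/2$ and $\kappa=y_0/r_1$. Subtract $\frac\gamma2(e^{k_2}+e^{k_3}+e^{k_4}-e^\tau-2)$ from both sides. With $m'=\tau/2$ and $\gamma'=\gamma/\kappa$, the result is

$$
G_\gamma(k;\zeta)-\varphi_{m,\gamma}(r_1)\le\kappa\left\{G_{\gamma'}(k';\zeta')-\varphi_{m',\gamma'}(y_0)\right\}.\tag{23}
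$$

The pair $(k',\zeta')$ satisfies the hypotheses of Step 3. The middle entries of $k'$ sum to $k_3\in(-k_2,0]$, and

$$
\zeta'^2-k_3^2=\frac{\epsilon\,|k_3|\,(|k_3|+|k_4|)}{|\tau|}\ge0 .
$$

Thus $G_{\gamma'}(k';\zeta')\le\varphi_{m',\gamma'}(y_1)$, where $y_1$ is either $k_2-m'=y_0+k_2$ or $m'-k_4=y_0+\epsilon$. In both cases $y_1>y_0$. The right side of Eq. (23) is then at most

$$
\int_{y_0}^{y_1}e^{m'}\sinh t\,[\kappa\Lambda(t)-\gamma]\,\mathrm dt .
$$

Substitute $r=t+k_1/2$, noting that $r_1=y_0+k_1/2$ and $m=m'+k_1/2$. For $t\ge y_0$ we have $\kappa\le t/r$, and hence $\kappa\Lambda(t)\le\mathcal L(t)/r\le\Lambda(r)$. We also have $e^{m'}\sinh t\le e^m\sinh r$. Consequently,

$$
G_\gamma(k;\zeta)\le\varphi_{m,\gamma}(r_1)+\int_{r_1}^\infty e^m\sinh r\,\max\{0,\Lambda(r)-\gamma\}\,\mathrm dr=\max_{r\ge r_1}\varphi_{m,\gamma}(r).
$$

The last equality holds because $\Lambda$ is decreasing. Since $r_1\ge d$, this establishes Eq. (19) and completes the proof. ∎

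The result also answers the question of Ref. [12] for these interactions. The negativity $\mathcal N=\|\rho^{T_a}\|_1-1$ never exceeds $\mathcal C$ [17]. For the state (4) with $u=0$, it equals $2\max\{0,|\varrho_{2,3}|-\varrho_{1,1}\}=\mathcal C$. Hence, for an isolated XXZ pair with $|\tilde\Delta|\le1$, equal and opposite fields along $z$ maximize both quantities over all local Hamiltonians, at every temperature.

### C. Concurrence for an arbitrary exchange

Replace the dimer exchange by any bilinear interaction $\sum_{p,q}\tilde J_{pq}S_a^pS_b^q$, and let $\Omega>0$ be the width of its spectrum. After adding a constant, $V$ is real symmetric with extreme eigenvalues $\pm D$, where $D=\beta\Omega/2$. Equation (13) gives

$$
g\le\sum_j\left(D\,\frac{e^{k_j}-1}{k_j}-\frac12\right).
$$

Let $D<\frac12$. Since $(e^k-1)/k\le\max\{1,e^k\}$, a term can be positive only if $k_j>\ln[1/(2D)]$. It is then at most $De^{k_j}/k_j$. Dividing by $\mathcal Z$ and using convexity, we find that every general impurity obeys

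$$
\mathcal C(\tilde\rho)\le\frac{\Omega}{2k_BT\,\ln(k_BT/\Omega)}\qquad(k_BT>\Omega).\tag{24}
$$

This turns the perturbative law of Ref. [12] for the negativity into a finite-temperature bound on the concurrence.

The bound is asymptotically sharp. Let $\chi_\pm$ be real unit eigenvectors of $V$ for $\pm D$, which are maximally entangled states. Choose the fields so that $A=\sqrt{R^2-D^2}\,(\chi_+\chi_-^T-\chi_-\chi_+^T)$, with $R\ge D$. For any maximally entangled $\chi$, one has [13,18]

$$
\mathcal C(\rho)\ge2\langle\chi|\rho|\chi\rangle-1.\tag{25}
$$

The other two eigenvalues of $V$ are at most $D$, so taking $\chi=\chi_+$ gives

$$
\mathcal C\ge\frac{D\operatorname{shc}R-e^D}{\cosh R+e^D}.
$$

For $R=\ln(1/D)+2\ln\ln(1/D)$, this is asymptotic to $D/\ln(1/D)$ as $D\to0$, and so is the right side of Eq. (24).

For an XXZ dimer with $|\tilde\Delta|>1$, we have $D=d(1+|\tilde\Delta|)/2$. In Eq. (9), $c(r)\le d/r$, and $c(r)>0$ requires $r>\ln(1/d)-m$. Thus $\mathcal C_*\le[1+o(1)]\,d/\ln(1/d)$ at high temperature. Transverse couplings then beat all longitudinal ones, asymptotically by a factor of at least $(1+|\tilde\Delta|)/2$. We conclude that *Ising couplings are optimal at all temperatures if and only if $|\tilde\Delta|\le1$.*

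### D. The $l_1$-norm of coherence

The coherence $\mathcal C_{l_1}=\sum_{i\ne j}|\rho_{i,j}|$ [19] is convex. For the state (4) it equals

$$
\ell(r,u)=\frac{de^m\operatorname{shc}r}{e^m\cosh r+\cosh u}.
$$

Its maximum over longitudinal impurities is therefore, for any $\tilde\Delta$,

$$
\max\mathcal C_{l_1}=\max_{r\ge d}\ell(r,0).\tag{26}
$$

It is attained by the impurity (2) with $\tilde h=0$ and the corresponding $J_2$. For general impurities the question is trivial, since a strong transverse field drives the dimer toward a product state with the largest possible value, $\mathcal C_{l_1}=3$.

### E. Threshold temperature

A symmetric impurity has $r=d$ in every nodal configuration, so $\mathcal C(\tilde\rho)\le\max\{0,c(d)\}$. It can never outperform the same dimer removed from the chain and from the field. For $\tilde\Delta>-1$, its threshold temperature is at most the root $T_0$ of

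$$
e^{\beta\tilde J\tilde\Delta/2}\sinh(\beta\tilde J/2)=1.\tag{27}
$$

For $\tilde\Delta\le-1$, it is never entangled.

The impurities in the concurrence plots of Ref. [6] have $\tilde J=J$ and $\tilde\Delta=1.8$ or $2.34$. Equation (27) gives $k_BT_0/J\approx1.14$ and $1.28$, while the thresholds reported there are $1.12$ and $1.26$. Those examples nearly exhaust what a symmetric impurity can offer.

The antisymmetric impurity has no such ceiling. With $\mathcal E=\sqrt{\tilde J^2+J_2^2}$, Eqs. (6) and (8) show that it is entangled exactly when

$$
\frac{\tilde J}{\mathcal E}\,e^{\beta\tilde J\tilde\Delta/2}\sinh\frac{\beta\mathcal E}2>1 ,\tag{28}
$$

whatever the host and the applied field. This is the condition for an isolated pair in a static staggered field [9,10]. Here the field is supplied by a nodal spin, whose thermal fluctuations cause no loss. For $\tilde J=J$, $\tilde\Delta=1.8$ and $J_2=10J$, the threshold is $k_BT_{th}\approx1.97J$. As $J_2\to\infty$,

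$$
k_BT_{th}\sim\frac{J_2}{2\ln(2J_2/\tilde J)},
$$

which grows without bound at fixed dimer exchange.

## V. Teleportation through the impurity dimers

As in Refs. [4,6,7], the unknown input is

$$
|\psi_{in}\rangle=\cos\frac\theta2\,|10\rangle+e^{i\phi}\sin\frac\theta2\,|01\rangle ,
$$

with $(\theta,\phi)$ uniformly distributed on the sphere. It carries one logical qubit, so the classical limit of the average fidelity is $2/3$ [20].

The *two-dimer scheme* of those references sends each physical qubit through an independent copy of $\tilde\rho$ by the standard protocol. Each copy acts as a Pauli channel whose probabilities are the Bell-state weights of $\tilde\rho$ [21]. For a longitudinal impurity, put $n=\tilde\rho_{2,2}+\tilde\rho_{3,3}$ and $\ell=-2\tilde\rho_{2,3}\ge0$. The weights are $(n\pm\ell)/2$ for $|\Psi^\mp\rangle$ and $(1-n)/2$ for each of $|\Phi^\pm\rangle$. The average fidelity found in Refs. [6,7] can be written as

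$$
F_A=\tfrac13\left[(1-n)^2+2n^2+\ell^2\right].\tag{29}
$$

If sender and receiver can each apply a two-qubit gate, a *one-dimer scheme* is also available. A controlled-NOT gate maps the input to $(\cos\frac\theta2|1\rangle+e^{i\phi}\sin\frac\theta2|0\rangle)|1\rangle$. The first qubit is teleported, and the receiver undoes the encoding with a fresh qubit. The standard protocol gives the average fidelity [20]

$$
f=\frac{2\langle\Psi^-|\tilde\rho|\Psi^-\rangle+1}3,\tag{30}
$$

which equals $(1+n+\ell)/3$ for a longitudinal impurity.

## VI. The optimal fidelity of teleportation

We begin with the two-dimer scheme. Let $F_A(r,u)$ be the value of Eq. (29) for the state (4), in which

$$
n=\frac{e^m\cosh r}{e^m\cosh r+\cosh u},\qquad\ell=n\,\frac{d\tanh r}r .
$$

Equation (29) is equivalent to

$$
3F_A-2=\ell^2-(1-n)(1+3n).
$$

As $r\to\infty$ at fixed $u$, the first term behaves as $d^2/r^2$ and the second is $O(e^{-r})$. Thus $F_A(r,u)$ approaches $2/3$ from above. By Eq. (6), a sufficiently strong antisymmetric impurity beats the classical limit at any given temperature, anisotropy and applied field. A symmetric impurity cannot do so above $T_0$, where its state is separable.

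At fixed $r$, $F_A$ is convex in $n$, equals $1/3$ at $n=0$, and $n$ is largest at $u=0$. Hence $F_A(r,u)\le\max\{1/3,F_A(r,0)\}$. Equation (29) is also convex in the state. For any $\tilde\Delta$, the optimum over longitudinal impurities is therefore

$$
\max F_A=\max_{r\ge d}\ \frac{1+e^{2m}\left(2\cosh^2r+d^2\operatorname{shc}^2r\right)}{3\,(e^m\cosh r+1)^2}>\frac23 .\tag{31}
$$

It is attained by the impurity (2) with $\tilde h=0$.

For one dimer, we can optimize the protocol together with the impurity. Consider all deterministic protocols based on local operations and classical communication. The best average fidelity is $(2\mathcal F+1)/3$, where $\mathcal F$ is the largest singlet fraction that such operations can produce from $\tilde\rho$ [20]. These operations cannot increase the concurrence [13,18], so Eq. (25) gives $f\le[2+\mathcal C(\tilde\rho)]/3$.

For the impurity (11) we have $n+\ell-1=\mathcal C_*$, and the standard protocol (30) reaches this bound. By Secs. IV A and IV B,

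$$
\max f=\frac{2+\mathcal C_*}3 .\tag{32}
$$

The maximum runs over all deterministic one-dimer protocols and all longitudinal impurities. If $|\tilde\Delta|\le1$, it runs over all general impurities as well.

Finally, for every longitudinal impurity, Eqs. (29) and (30) give

$$
f-F_A=n(1-n)+\tfrac13\ell(1-\ell)>0 .
$$

The one-dimer scheme is thus strictly better while using half the resources. At high temperature, its optimal margin over $2/3$ is of order $d/\ln(1/d)$. The margin of the two-dimer scheme is at most $\ell^2/3\le d^2/3$.

## VII. Concluding remarks

We have determined how much an impurity plaquette can improve the quantum resources of the Ising-XXZ diamond chain. Symmetric impurities never surpass the decoupled dimer in concurrence, and their threshold temperature is bounded by $T_0$. Among all longitudinal impurities, the exact optima are given by Eqs. (9), (26), (31) and (32). They do not depend on the host, and each is reached by one antisymmetric Ising coupling. Entanglement and nonclassical teleportation then survive at any temperature, although the required coupling grows as $T\ln T$.

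For $|\tilde\Delta|\le1$, the same impurity maximizes the concurrence and the one-dimer fidelity among all couplings and fields. This proves, at every temperature, the optimal form of the local fields proposed in Ref. [12] for this family of interactions. For $|\tilde\Delta|>1$ or a general XYZ exchange, with transverse couplings allowed, we have obtained only the asymptotically sharp bound (24). The exact finite-temperature optimum in those cases remains open.
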